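# A short proof of the boundary classification for simple exchangeable fragmentation–coalescence processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foucart and Zhou determined when ∞ is an exit, regular or entrance boundary for the number of blocks of a simple exchangeable fragmentation–coalescence (EFC) process with power-law rates. We give a short proof, which includes the coming-down-from-infinity theorem that their proof quotes. Each behaviour is read from the sign of an explicit drift, and the two thresholds are two values of one Beta integral. The proof uses no coupling, no duality and no removal of large mergers. We also recover the other theorems of their paper, one under weaker hypotheses.

## 1. Introduction

### The model

Let $\Lambda$ be a finite measure on $[0,1)$. Let $\nu$ be a finite exchangeable measure on the partitions of $\mathbb N=\{1,2,\dots\}$ into finitely many infinite blocks. Write $[m]=\{1,\dots,m\}$, write $\#\rho$ for the number of blocks of $\rho$, and set
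$$\lambda_{n,k}=\int x^{k-2}(1-x)^{n-k}\Lambda(dx),\qquad q(n,n-k+1)=\binom nk\lambda_{n,k}\quad(2\le k\le n),$$
$$\Phi(n)=\sum_{j<n}(n-j)\,q(n,j),\qquad \mu(k)=\nu\{\rho:\#\rho=k+1\},\qquad \bar\mu(k)=\sum_{i\ge k}\mu(i).$$

Let $\Pi$ be the associated simple EFC process, started from an exchangeable partition. Put
$$N_t=\#\Pi(t),\qquad T_M=\inf\{t\ge0:N_t>M\},\qquad \zeta=\lim_{M\to\infty}T_M .$$
We quote only two facts about EFC processes. Both belong to the description of the model.

**(F1)** [B] The process $\Pi$ is càdlàg and Markov, and each $\Pi(t)$ is exchangeable. Its restriction to $[m]$ is a finite Markov chain in the augmented filtration of $\Pi$. When this chain has $n$ blocks, any given $k$ of them merge at rate $\lambda_{n,k}$, and each block $I$ is replaced by the blocks of $\rho|_I$ at rate $\nu(d\rho)$.

**(F2)** [F, Proposition 2.11] The process $N$ is right-continuous in $\mathbb N\cup\{\infty\}$. If $N_0<\infty$, then before time $\zeta$ it is the Markov chain with generator $L=L^c+L^f$, where
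$$L^cg(n)=\sum_{j<n}q(n,j)\,[g(j)-g(n)],\qquad L^fg(n)=n\sum_{k\ge1}\mu(k)\,[g(n+k)-g(n)].$$

We say that $N$ *explodes* if, from every finite state, $\zeta<\infty$ and $N_\zeta=\infty$ a.s. It is *non-explosive* if $\zeta=\infty$ a.s. from every finite state. It *comes down* if $\inf\{t:N_t<\infty\}=0$ a.s. when $N_0=\infty$. The boundary $\infty$ is

- an *exit* if $N$ explodes and, from any initial state, a.s. $N_t=\infty$ for all $t\ge\zeta$;
- an *entrance* if $N$ comes down and is non-explosive;
- *regular* if $N$ explodes and comes down.

### The theorem

**Theorem 1** (Foucart–Zhou [FZ, Theorem 3.7]). *Suppose that $\Phi(n)\sim dn^{1+\beta}$ and $\mu(n)\sim bn^{-1-\alpha}$, with $b,d,\alpha>0$ and $0<\beta<1$. If $\alpha+\beta<1$, then $\infty$ is an exit. If $\alpha+\beta>1$, it is an entrance. If $\alpha+\beta=1$, it is*

- *an exit when $b/d>\alpha(1-\alpha)$;*
- *regular when $\alpha\sin(\pi\alpha)/\pi<b/d<\alpha(1-\alpha)$;*
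- *an entrance when $b/d<\alpha\sin(\pi\alpha)/\pi$.*

We also prove two known complements for the regular case. Started from $\infty$, the process returns there immediately [FZ, Proposition 3.9]. It spends zero Lebesgue time there [FZ2].

### Previous work

The proof in [FZ] has three main parts.

1. A general explosion criterion is built from an exponential martingale, exit estimates and an infinite product over growing levels.
2. Large mergers are removed, and then restored using Poisson estimates and a monotone coupling from [F].
3. The threshold $\alpha(1-\alpha)$ is imported from the main theorem of [F], whose proof uses two couplings of partition-valued processes.

I know of no other proof of Theorem 1. The duality theory of [FZ2] takes the classification as an input. Ji and Zhou [JZ] treat a critical logarithmic regime, using Lyapunov functions and the couplings of [F]. Foucart and Rebotier [FR] use Laplace duality to classify the boundaries of a related continuous-state model without negative jumps.

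### What is new

The new result is the criterion of Theorem 2 below, which rests on two observations.

- On suitable test functions, the whole coalescent, large mergers included, acts as a drift $-\Phi$ up to an error $o(1)$. This makes parts 1 and 2 unnecessary.
- Dynkin's formula for the finite restrictions of $\Pi$ passes to the limit, even across visits to $\infty$. Applying it to the two pieces $f\wedge\delta$ and $(f-\delta)_+$ of one test function replaces part 3.

The Lyapunov method itself is classical; see [MP]. The test function $\sum_{j>n}1/\Phi(j)$ goes back to Schweinsberg [S] and is used in [F]. Powers of $n$ and $\sum_{j\le n}j/\Phi(j)$ are used in [FZ]. The second-moment computation in Lemma 3 is standard and also appears in [JZ].

## 2. A drift criterion

A *weight* is a positive sequence $(w(n))_{n\ge2}$ such that $w(n)$ is nonincreasing and $n(n-1)w(n)$ is nondecreasing. Its *drift* is
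$$D_w(n)=n\sum_{k\ge1}\bar\mu(k)\,w(n+k)-\Phi(n)w(n),$$
where the last term is $0$ for $n=1$. For a summable weight, put
$$f(n)=\sum_{j>n}w(j),\qquad f(\infty)=0 .$$
The letter $C$ denotes finite positive constants.

**Theorem 2.** *Let $w$ be a weight.*

**(a)** *If $\sum w=\infty$ and $\sup D_w<\infty$, then $N$ is non-explosive.*

**(b)** *If $\sum w<\infty$ and $\liminf D_w>0$, then $N$ explodes, and $\mathbb E_n\zeta\le Cf(n)$ for all $n$.*

**(c)** *If the hypotheses of (b) hold and $\Phi w$ is bounded, then $\infty$ is an exit.*

**(d)** *If $\sum w<\infty$, $\Phi w$ is bounded and $\limsup D_w<0$, then from any initial state $\{t:N_t=\infty\}$ is a.s. Lebesgue-null. In particular, $N$ comes down.*

### Two lemmas

**Lemma 3.** *If $g$ has finite support, then $L^cg(n)\to0$ and $Lg(n)\to0$. If $w$ is a summable weight, then as $n\to\infty$,*
$$L^cf=\Phi w+o(1),\qquad Lf=-D_w+o(1).$$

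*Proof.* For $j<n$ put $p_n(j)=(1-j/n)^2q(n,j)$. With $k=n-j+1$ we have $(1-j/n)^2\le \frac{k(k-1)}{n(n-1)}$, so
$$p_n(j)\le\int\binom{n-2}{j-1}(1-x)^{j-1}x^{n-1-j}\,\Lambda(dx).$$
The integrand is a binomial probability, and it tends to $0$ for fixed $j$ and $x<1$. Hence
$$\sum_{j<n}p_n(j)\le\Lambda([0,1)),\qquad p_n(j)\to0\ \text{ for each } j.\tag{1}$$
In particular $q(n,j)\to0$, which proves the first claim.

For the second, let $R=f(j)-f(n)-(n-j)w(n)$. Since $w$ is nonincreasing, $R\ge0$. Summing $w(i)\le n^2w(n)/(i(i-1))$ over $j<i\le n$ gives $f(j)-f(n)\le (n-j)nw(n)/j$, that is,
$$R\le (n-j)^2w(n)/j.$$
Use this bound when $j\ge n/2$, and use $R\le f(j)$ when $j<n/2$. In both cases $R\le(1-j/n)^2\,(2nw(n)+4f(j))$. Therefore
$$0\le L^cf(n)-\Phi(n)w(n)\le\sum_{j<n}p_n(j)\,\big(2nw(n)+4f(j)\big).$$
We have $f(j)\to0$, and $nw(n)\to0$ because $w$ is monotone and summable. So the right side tends to $0$ by (1). Finally, exchanging sums gives $L^ff(n)=-n\sum_k\bar\mu(k)w(n+k)$. ∎

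**Lemma 4** (Dynkin's formula through ∞). *Let $g$ be nonincreasing on $\mathbb N$ with limit $g(\infty)=0$, and suppose that $Lg$ is bounded below. Put $Lg(\infty)=\liminf_nLg(n)$. Then, for integrable stopping times $S\le T$,*
$$\mathbb E\,[g(N_T)-g(N_S)]\ \ge\ \mathbb E\int_S^TLg(N_t)\,dt .$$
*If $g$ has finite support, then $Lg(\infty)=0$ and equality holds.*

*Proof.* Let $N^m_t$ be the number of blocks of $\Pi(t)|_{[m]}$, so that $N_t^m\uparrow N_t$ for every $t$. Dynkin's formula for the finite chain in (F1) reads
$$\mathbb E\,[g(N^m_T)-g(N^m_S)]=\mathbb E\int_S^TA^m_t\,dt.$$
Here, with $n=N_t^m$ and $I$ ranging over the blocks of $\Pi(t)|_{[m]}$,
$$A^m_t=L^cg(n)+\sum_I\int\big[g(n+\#(\rho|_I)-1)-g(n)\big]\,\nu(d\rho).$$
Since $1\le\#(\rho|_I)\le\#\rho$ and $g$ is nonincreasing,
$$Lg(N^m_t)\le A^m_t\le L^cg(N^m_t).\tag{2}$$
Fatou's lemma, as $m\to\infty$, gives the inequality.

Suppose that $g$ has finite support. By (2) and Lemma 3, the $A^m_t$ are uniformly bounded. It therefore suffices to show that $A_t^m\to Lg(N_t)$ a.s. for each fixed $t$.

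On $\{N_t=\infty\}$, both bounds in (2) tend to $0$. On $\{N_t<\infty\}$, all blocks of the exchangeable partition $\Pi(t)$ are a.s. infinite, by Kingman's paintbox representation. For an infinite set $I$, we have $\#(\rho|_{I\cap[m]})\uparrow\#(\rho|_I)$, and by exchangeability this limit has the same $\nu$-distribution as $\#\rho$. Hence $A^m_t\to Lg(N_t)$. ∎

### Proof of Theorem 2

**(a)** Let $V(n)=\sum_{j=2}^nw(j)$, which tends to $\infty$. Since $w$ is nonincreasing, $L^cV\le-\Phi w$, so $LV\le D_w\le C$. Dynkin's formula for $V\wedge V(M)$ at time $t\wedge T_M$ gives
$$V(M)\,\mathbb P_n(T_M\le t)\le V(n)+Ct.$$
Letting $M\to\infty$ gives $\mathbb P_n(\zeta\le t)=0$.

**(b)** We modify $f$ on a finite set so that $L$ of the resulting function is uniformly negative. Say that $g$ has property $(P_k)$ if
$$Lg\le0\ \text{ on }\mathbb N\qquad\text{and}\qquad\sup_{n>k}Lg(n)<0 .$$
By Lemma 3, there is $K\ge1$ with $\sup_{n>K}Lf(n)<0$. Then $g=f\wedge f(K)$ has $(P_K)$: it is maximal on $[K]$, and $Lg\le Lf$ outside $[K]$.

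For $k\ge1$, the function $L\mathbf 1_{[k]}$ is bounded by Lemma 3, is nonpositive on $[k]$, and equals $-k\bar\mu(1)$ at $k$. Also $\bar\mu(1)>0$, since $\liminf D_w>0$. So if $g$ has $(P_k)$, then $g+\varepsilon\mathbf 1_{[k]}$ has $(P_{k-1})$ for small $\varepsilon>0$.

After $K$ steps we obtain $g$ with $0\le g\le Cf$ and $Lg\le-c<0$ on all of $\mathbb N$. Dynkin's formula gives $c\,\mathbb E_n[t\wedge T_M]\le g(n)$, and hence $\mathbb E_n\zeta\le Cf(n)$.

Lemma 4, applied to $\mathbf 1_{[k]}$ between $T_M$ and $\zeta$ with $M\ge k$, now gives
$$\mathbb P_n(N_\zeta\le k)\le\|L\mathbf 1_{[k]}\|_\infty\,\mathbb E_n[\zeta-T_M].$$
The right side tends to $0$ as $M\to\infty$. Thus $N_\zeta=\infty$ a.s.

**Splitting $f$.** For (c) and (d), take $\delta>0$ and write
$$f=g_\delta+h_\delta,\qquad g_\delta=f\wedge\delta,\qquad h_\delta=(f-\delta)_+ .$$
The function $h_\delta$ has finite support. Both pieces are nonincreasing, so on $\mathbb N$,
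$$Lh_\delta\le L^ch_\delta\le L^cf,\qquad Lg_\delta\ge L^fg_\delta\ge L^ff.\tag{3}$$
As $\delta\to0$, $g_\delta\to0$ uniformly. Hence, for each finite $n$,
$$Lg_\delta(n)\to0,\qquad Lh_\delta(n)\to Lf(n).\tag{4}$$

**(c)** By (b), $\zeta$ is integrable and $N_\zeta=\infty$. This also holds when $N_0=\infty$, since then $\zeta=0$. Lemma 4 gives
$$\mathbb E\,h_\delta(N_{\zeta+t})=\mathbb E\int_\zeta^{\zeta+t}Lh_\delta(N_r)\,\mathbf 1_{\{N_r<\infty\}}\,dr .$$
By Lemma 3, $L^cf$ is bounded, so by (3) the integrand is bounded above uniformly in $\delta$. Moreover $Lf\le Cf$ on $\mathbb N$, because $f>0$ and $Lf$ is eventually negative. Letting $\delta\to0$, (4) and the reverse Fatou lemma give
$$\mathbb E f(N_{\zeta+t})\le C\int_0^t\mathbb Ef(N_{\zeta+r})\,dr .$$
By Gronwall's lemma, $\mathbb Ef(N_{\zeta+t})=0$ for every $t$. So a.s. $N_{\zeta+t}=\infty$ for all rational $t\ge0$, and by right-continuity for all $t\ge0$.

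**(d)** Here $L^ff=-D_w-\Phi w$ is bounded below. By (3), $Lg_\delta$ is bounded below uniformly in $\delta$. By Lemma 3,
$$Lg_\delta(\infty)=\liminf_n\,(Lf-Lh_\delta)(n)=-\limsup_nD_w(n)=:c>0,$$
and $c$ does not depend on $\delta$. Since $0\le g_\delta\le\delta$, Lemma 4 gives
$$\delta\ \ge\ c\,\mathbb E\int_0^t\mathbf 1_{\{N_r=\infty\}}\,dr+\mathbb E\int_0^tLg_\delta(N_r)\,\mathbf 1_{\{N_r<\infty\}}\,dr .$$
By (4) and Fatou's lemma, the last term has nonnegative lower limit as $\delta\to0$. Hence $\mathbb E\int_0^t\mathbf 1_{\{N_r=\infty\}}dr=0$ for every $t$. ∎

## 3. Proof of Theorem 1

For $0\le s\le\beta$, the sequence $w_s(n)=n^{-1-s}$ is a weight, and it is summable exactly when $s>0$. Its drift is finite, and for $n\ge2$,
$$D_{w_s}(n)=\frac{\Phi(n)}{n^{1+s}}\,\big(\kappa_n(s)-1\big),\qquad \kappa_n(s)=\frac n{\Phi(n)}\sum_{k\ge1}\frac{\bar\mu(k)}{(1+k/n)^{1+s}} .\tag{5}$$
The prefactor is asymptotic to $dn^{\beta-s}$. It is thus bounded away from $0$, and it is bounded when $s=\beta$.

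We have $\bar\mu(k)\sim(b/\alpha)k^{-\alpha}$. If $\alpha<1$, then
$$n^{\alpha-1}\sum_{k\ge1}\frac{\bar\mu(k)}{(1+k/n)^{1+s}}=\int_0^\infty\frac{n^\alpha\bar\mu(\lceil nu\rceil)}{(1+\lceil nu\rceil/n)^{1+s}}\,du\ \longrightarrow\ \frac b\alpha\int_0^\infty\frac{u^{-\alpha}\,du}{(1+u)^{1+s}},$$
by dominated convergence with the bound $Cu^{-\alpha}(1+u)^{-1}$. The last integral is $\mathrm B(1-\alpha,\alpha+s)$.

If $\alpha\ge1$, choose $\alpha'\in(1-\beta,1)$. Then $\bar\mu(k)\le Ck^{-\alpha'}$, and the same computation gives $\kappa_n(s)=O(n^{1-\alpha'-\beta})$. In all cases, therefore,
$$\kappa_n(s)\to\kappa(s)=\begin{cases}\infty,&\alpha+\beta<1,\\[2pt] \dfrac b{\alpha d}\,\mathrm B(1-\alpha,\alpha+s),&\alpha+\beta=1,\\[6pt] 0,&\alpha+\beta>1.\end{cases}$$

Theorem 2 now gives four implications.

- If $\kappa(0)<1$, then $N$ is non-explosive, by (a) with $s=0$.
- If $\kappa(0)>1$, then $\kappa(s)>1$ for some $s\in(0,\beta]$, so $N$ explodes, by (b).
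- If $\kappa(\beta)>1$, then $\infty$ is an exit, by (c) with $s=\beta$.
- If $\kappa(\beta)<1$, then $N$ comes down, by (d) with $s=\beta$.

This settles the cases $\alpha+\beta\ne1$. When $\alpha+\beta=1$, the function $\kappa$ is strictly decreasing. Since $\mathrm B(1-\alpha,\alpha)=\pi/\sin(\pi\alpha)$ and $\mathrm B(1-\alpha,1)=1/(1-\alpha)$,
$$\kappa(0)=\frac bd\cdot\frac{\pi}{\alpha\sin(\pi\alpha)},\qquad\kappa(\beta)=\frac bd\cdot\frac1{\alpha(1-\alpha)} .$$
The three cases of the theorem are $\kappa(\beta)>1$, $\ \kappa(\beta)<1<\kappa(0)$, and $\kappa(0)<1$. ∎

**The complements in the regular case.** Part (d) already says that $N$ spends zero time at $\infty$. Let $N_0=\infty$. By Fubini's theorem, there are times $t_i\downarrow0$ with $N_{t_i}<\infty$ a.s. By the Markov property of $\Pi$ and (b), the first explosion time after $t_i$ has mean at most $t_i+C\,\mathbb Ef(N_{t_i})$. This tends to $0$ by right-continuity of $N$ at $0$. So explosion times a.s. accumulate at $0$.

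## 4. The other theorems of Foucart and Zhou

This section is not needed for Theorem 1. Put $\ell(n)=\sum_{k\le n}\bar\mu(k)$. (For $\alpha<1$, the asymptotic $\ell(n)\sim bn^{1-\alpha}/(\alpha(1-\alpha))$ recorded in [FZ, Theorem 3.7] follows by summation.)

We use three more weights. Since $\ell(n)/n$ is nonincreasing, $1/(n\ell(n))$ is a weight when $\mu\ne0$. The binomial theorem and Taylor's formula give
$$\Phi(n)=\int\frac{nx-1+(1-x)^n}{x^2}\,\Lambda(dx)=n(n-1)\int\!\!\int_0^1(1-u)(1-ux)^{n-2}\,du\,\Lambda(dx),$$
with the first integrand extended by continuity at $0$. The first form shows that $\Phi(n)/n$ is nondecreasing. The second shows that $\Phi(n)/(n(n-1))$ is nonincreasing. So $1/\Phi(n)$ and $n/\Phi(n)$ are weights when $\Lambda\neq0$.

With $w=1/\Phi$, parts (c) and (d) give [F, Theorem 1.1] for splittings into finitely many blocks.

**Corollary 5.** *Suppose that $\sum 1/(n\ell(n))<\infty$, and let $\gamma=\limsup\Phi(n)/(n\ell(n))$. If $\gamma<1/2$, or if $\gamma<1$ and $\ell$ is slowly varying, then $\infty$ is an exit.*

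This strengthens [FZ, Theorem 3.1]. That theorem assumes $\gamma=0$ and $\ell(n)\ge G(\log n)\log n$ for large $n$, where $G$ is positive and eventually nondecreasing with $\int^\infty du/(uG(u))<\infty$. These hypotheses imply ours by the integral test. Our summability hypothesis is Doney's condition [D], which is necessary for explosion even without coalescence.

*Proof.* Take $w(n)=1/(n\ell(n))$, so that $\limsup\Phi w=\gamma$. Since $\ell(n+k)\le(1+k/n)\ell(n)$,
$$n\sum_{k\ge1}\bar\mu(k)w(n+k)\ge\frac1{\ell(n)}\sum_{k\le n}\frac{\bar\mu(k)}{(1+k/n)^2}.$$
By Chebyshev's sum inequality, the right side is at least $\frac1n\sum_{k\le n}(1+k/n)^{-2}$, which tends to $1/2$. It is also at least $(1+\varepsilon)^{-2}\ell(\lfloor\varepsilon n\rfloor)/\ell(n)$ for each $\varepsilon\in(0,1)$. So its lower limit is at least $1$ when $\ell$ is slowly varying. Apply (c). ∎

**Corollary 6** ([FZ, Theorem 3.4]). *If $\sum_{n\ge2} n\bar\mu(n)/\Phi(n)<\infty$, then $N$ is non-explosive. If also $\sum_{n\ge2}1/\Phi(n)<\infty$, then $\infty$ is an entrance.*

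*Proof.* Let $v(n)=n/\Phi(n)$. This weight is not summable, since $\Phi(n)=O(n^2)$.

If $v(n)\not\to0$, then $\sum\bar\mu(k)<\infty$. The weight $1/n$ has drift at most $\sum\bar\mu(k)$, so (a) applies.

If $v(n)\to0$, then $\varepsilon_n=\sum_k\bar\mu(k)v(n+k)\to0$ by dominated convergence. Since $D_v(n)=n(\varepsilon_n-1)$ for $n\ge2$, (a) applies again.

Finally, if $\sum1/\Phi(n)<\infty$, then $v(n)\to0$ and $D_{1/\Phi}(n)\le\varepsilon_n-1$ for $n\ge2$. So (d) applies. ∎

**Corollary 7** ([FZ, Theorem 3.11]). *Let $\Phi(n)\sim dn(\log n)^\beta$ and $\mu(n)\sim b(\log n)^\alpha n^{-2}$, with $b,d,\alpha,\beta>0$.*

- *If $\beta<1+\alpha$, or if $\beta=1+\alpha$ and $b/d>1+\alpha$, then $\infty$ is an exit.*
- *If $\beta>1+\alpha$, or if $\beta=1+\alpha$ and $b/d<1+\alpha$, then $\infty$ is an entrance.*

*Proof.* Here $\bar\mu(k)\sim b(\log k)^\alpha/k$ and $\ell(n)\sim b(\log n)^{1+\alpha}/(1+\alpha)$. So $\Phi(n)/(n\ell(n))$ has a limit $\gamma\in[0,\infty]$, and the two cases are $\gamma<1$ and $\gamma>1$. The first follows from Corollary 5.

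In the second case $\beta>1$, so $\sum1/\Phi(n)<\infty$. With $\kappa_n$ defined as in (5),
$$\kappa_n(0)\le\frac n{\Phi(n)}\Big(\ell(n)+n\sum_{k>n}\frac{\bar\mu(k)}k\Big)=\frac{n}{\Phi(n)}\Big(\ell(n)+O\big((\log n)^\alpha\big)\Big)\longrightarrow\frac1\gamma<1 .$$
Thus (a) applies with $w(n)=1/n$. Since $\Phi(n)/n$ is nondecreasing, $D_{1/\Phi}(n)\le\kappa_n(0)-1$, and (d) applies too. ∎

The general explosion criterion of [FZ], which we did not need, also follows from a single test function.

**Proposition 8** ([FZ, Theorem 4.1]). *Let $\mathscr L$ generate a minimal Markov chain on $\mathbb N$, and let $y(n)=n^{-s}$ with $s>0$. Suppose that $\mathscr Ly(n)\le-y(n)\,G(\log n)\log n$ for large $n$, with $G$ as above. Then the chain explodes with positive probability from every large state, and from every state if it is irreducible.*

*Proof.* The function $h(u)=1/(uG(u))$ is nonincreasing and integrable on some interval $[u_0,\infty)$. Put
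$$\varphi(z)=\int_{u_0}^\infty\min(1,ze^{su})\,h(u)\,du,\qquad F=\varphi\circ y.$$
Then $\varphi$ is bounded and concave, and $F$ is positive and decreases to $0$. For large $n$,
$$y(n)\,\varphi'(y(n))=n^{-s}\int_{u_0}^{\log n}e^{su}h(u)\,du\ge\frac{h(\log n)}{2s}.$$
By concavity, $\mathscr LF\le\varphi'(y)\,\mathscr Ly\le-1/(2s)$ outside some set $[K]$.

Let $\sigma$ be the hitting time of $[K]$ and $\zeta$ the explosion time. Dynkin's formula at $t\wedge\sigma\wedge T_M$, followed by $t,M\to\infty$, gives
$$\mathbb E_n[\sigma\wedge\zeta]\le2sF(n),\qquad \mathbb P_n(\sigma<\zeta)\le F(n)/F(K).$$
Hence $\mathbb P_n(\zeta<\infty)\ge1-F(n)/F(K)$, which is positive for large $n$. Irreducibility extends this to every $n$. ∎
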